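\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\bA{{\bf A}} \def\bG{{\bf G}} \def\bH{{\bf H}} \def\bJ{{\bf J}}
\def\bL{{\bf L}} \def\bM{{\bf M}} \def\bN{{\bf N}} \def\bP{{\bf P}}
\def\bT{{\bf T}} \def\bU{{\bf U}} \def\bZ{{\bf Z}}
\def\F{{\mathbb F}} \def\Z{{\mathbb Z}} \def\Ql{\overline{\mathbb Q}_\ell}
\def\cE{{\mathcal E}} \def\cH{{\mathcal H}} \def\cS{{\mathcal S}}
\def\cO{{\mathscr O}} \def\Lef{{\mathscr L}}
\def\n{{\mathfrak n}} \def\bs{\backslash}
\def\sR{{}^*\!R}
\def\Ad{\operatorname{Ad}} \def\Lie{\operatorname{Lie}}
\def\Hom{\operatorname{Hom}} \def\tr{\operatorname{tr}}

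\title{Distinguished Characters of Finite Reductive Groups and\\
Lusztig Induction from Levi Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Mackey-type formula for the period of a Lusztig-induced character along the fixed points of an involution. It holds for every Levi subgroup of every connected reductive group over a finite field of odd order, and it extends the formula that Lusztig proved for maximal tori in 1990. As a consequence, the multiplicities in finite symmetric spaces have a Jordan decomposition.
\end{abstract}

\tableofcontents
\parskip=.1in

\section{Introduction}

Our aim is to compute the periods of Lusztig-induced characters along symmetric subgroups. The answer (Theorem \ref{main}) is
\begin{equation}\label{intro}
\langle \Theta ,R_L^G\lambda\rangle_G^1=\sum_{\zeta\in L\bs\Theta_{\bL}}{\rm m}_L^G(\zeta)\ \langle\zeta,\lambda\rangle_L^\eta ,
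\end{equation}
where the symbols have the following meanings.
\begin{itemize}
\item $\bG$ is a connected reductive group over $\F_q$, with $q$ odd, and $G=\bG(\F_q)$.
\item $\bL$ is an $\F_q$-subgroup that is a Levi factor of a parabolic subgroup. The parabolic subgroup need not be rational.
\item $\lambda$ is any class function on $L=\bL(\F_q)$. Lusztig induction and restriction are written $R$ and $\sR$.
\item $\Theta$ is a $G$-conjugacy class of involutions of $\bG$ defined over $\F_q$, and $\langle\Theta,f\rangle_G^1$ is the average of $f$ over $G^\theta$, for $\theta\in\Theta$.
\item $\Theta_\bL$ consists of those $\theta\in\Theta$ for which $\bM=\bL\cap\theta(\bL)$ contains a maximal torus of $\bG$.
\item ${\rm m}_L^G(\zeta)=[G_\theta:L_\theta G^\theta]$ for $\theta\in\zeta$, where the subscript denotes the stabilizer of $\theta$.
\item $\langle\zeta,\lambda\rangle_L^\eta$ is the average of $\eta\cdot\sR^L_M\lambda$ over $M^\theta$. The function $\eta$, defined in \S\ref{sec:signs}, is a sign times a character of order at most two.
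\end{itemize}

Hakim \cite{Ha} calls a construction of representations \emph{induction-like} when its periods are given by a weighted sum of this kind over orbits of involutions. He shows that such formulas compose along a tower of subgroups, and he uses this to treat regular supercuspidal representations of $p$-adic groups. In his language, (\ref{intro}) says that Lusztig induction is induction-like.

Three cases of (\ref{intro}) were known.
\begin{itemize}
\item If $\bL$ lies in a rational parabolic subgroup as a Levi factor, it comes from Mackey's formula for finite groups.
\item If $\bL$ is a torus, it is the main theorem of Lusztig's paper \cite{LSym}.
\item If $\theta$ exchanges the two factors of $\bG'\times\bG'$, it is the Mackey formula for Lusztig induction. This is due to Bonnaf\'e and Michel \cite{BM} for $q>2$, and was recently proved for all $q$ by Cotner \cite{Co}; see also \cite{GRV}. We use the result of \cite{BM} as an input.
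\end{itemize}
The torus case has been extended to other subgroups by Reeder \cite{Re} and Shi \cite{Shi}. All results for tori share one limitation: they see only the uniform part of a character. That suffices for ${\rm GL}_n$, where Henderson \cite{He} found the irreducible multiplicities. It does not suffice in general, and Dagan \cite{Da} meets this obstacle in his study of the families of distinguished characters. Lusztig \cite{LGal} obtained irreducible multiplicities for the pairs $(\bG(\F_{q^2}),\bG(\F_q))$ by other means. To our knowledge, no formula for a general Levi subgroup and a general involution has been available.

The formula applies to all irreducible characters. Any such character $\rho$ is $\pm R_L^G\rho_L$, where $\rho_L$ is irreducible and lies in a quasi-isolated series of $L$. We show (Theorem \ref{jordan}) that
$$\dim\Hom_{G^\theta}(\rho,1)=\sum_g\dim\Hom_{G^\theta\cap{}^gL}({}^g\rho_L,\varepsilon),$$
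where $g$ runs over the double cosets in $G^\theta\bs G/L$ with $\theta({}^g\bL)={}^g\bL$ and $\varepsilon$ is an explicit character of order at most two. No signs occur in this sum. The computation of multiplicities is thereby reduced to quasi-isolated series. We do not compute the multiplicities in those series.

Here is the plan of the proof. We first use Hakim's idea of composing period formulas along a tower, in our case $\bL'\subset\bL\subset\bG$. It shows that, in a minimal counterexample, the difference of the two sides of (\ref{intro}) is given by a cuspidal virtual character $D$ of $L$. Descent to centralizers shows that $D$ vanishes unless the semisimple part of its argument is central in $G$. This way of organizing an induction goes back to \cite{DL} and \cite{Bo1}. A nonzero virtual character with such small support has a large norm.

We then show that the norm of $D$ is small over large extensions of $\F_q$. For this we find the leading term of the period of a generalized Green function. The use of leading terms is inspired by \cite{Re}. The new geometric point is that only one orbit on the partial flag variety contributes, and that Frobenius acts on its contribution with exactly the sign $\eta$. A congruence then brings the result back to $\F_q$.

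\section{Lusztig Induction and Involutions}

\subsection{Background}\label{sec:back}

Throughout, $q$ is a power of an odd prime $p$. Boldface letters denote algebraic groups over $\overline\F_q$, always taken reduced. If $\bG$ has a Frobenius endomorphism $F$, we write $G=\bG^F$ and $G_r=\bG^{F^r}$. We identify $\Ql$ with $\mathbb C$ and give class functions the usual hermitian product. The connected centralizer of a semisimple element $s$ is $\bG(s)$, and $h_s$ is the semisimple part of $h$.

Let $\bG$ be connected and reductive. Let $\bL$ be an $F$-stable Levi factor of a parabolic subgroup $\bP=\bL\bU$. The group $G\times L$ acts on
$$Y_\bU=\{x\in\bG: x^{-1}F(x)\in\bU\}$$
by $x\mapsto gxl^{-1}$. Writing $\Lef$ for the Lefschetz number, which is an integer, we have
$$R_L^G\lambda(g)=\frac1{|L|}\sum_{l\in L}\Lef((g,l),Y_\bU)\lambda(l),\qquad
\sR_L^Gf(l)=\frac1{|G|}\sum_{g\in G}\Lef((g,l),Y_\bU)f(g).$$
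These maps are adjoint and transitive. They commute with direct products, and with pullback to the simply connected cover of the derived group \cite{DM}, \cite[\S10]{Bo3}. We need two further properties.

\begin{fact}[\cite{BM}]\label{mackey}
The maps $R_L^G$ and $\sR_L^G$ do not depend on $\bP$. For a second $F$-stable Levi subgroup $\bM$,
$$\sR_M^GR_L^G\lambda=\sum_g\frac{|M\cap{}^gL|}{|M||L|}\,R^M_{M\cap{}^gL}\,\sR^{{}^gL}_{M\cap{}^gL}({}^g\lambda),$$
summed over the $g\in G$ such that $\bM\cap{}^g\bL$ contains a maximal torus of $\bG$.
\end{fact}

\begin{fact}[{\cite[12.2]{DM}}]\label{charfor}
Let $s$ be semisimple and rational, and let $u$ be a rational unipotent element commuting with $s$. Then
$$R_L^G\lambda(su)=\sum_{g\in G,\ s\in{}^gL}\frac{|({}^gL)(s)|}{|L||G(s)|}\,R^{G(s)}_{({}^gL)(s)}\big({}^g\lambda(s\,\cdot)\big)(u).$$
If $su\in L$, then $\sR_L^Gf(su)=\sR_{L(s)}^{G(s)}\big(f(s\,\cdot)\big)(u)$.
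\end{fact}

An \emph{involution} is an automorphism $\theta$ of $\bG$ that commutes with $F$ and satisfies $\theta^2=1$. We allow $\theta=1$. Since $p$ is odd, the following standard facts hold \cite{St}, \cite{Sp}.
\begin{itemize}
\item For any $\theta$-stable closed subgroup $\bJ$, we have $\Lie(\bJ^\theta)=\Lie(\bJ)^\theta$. On connected unipotent groups, taking fixed points is exact and preserves connectedness.
\item The group $(\bG^\theta)^\circ$ is reductive and contains every unipotent element of $\bG^\theta$. It equals $\bG^\theta$ if $\bG$ is semisimple and simply connected.
\item Every parabolic subgroup contains a $\theta$-stable maximal torus. The group $(\bG^\theta)^\circ$ has finitely many orbits on $\bG/\bP$ and on the set of $\theta$-stable maximal tori.
\item Some maximal torus is stable under both $F$ and $\theta$. One may take the centralizer of an $F$-stable maximal torus of $(\bG^\theta)^\circ$.
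\end{itemize}

\subsection{The functions $\eta$ and $\varepsilon$}\label{sec:signs}

Let $\bM$ be a Levi subgroup that is stable under $F$ and $\theta$. Choose opposite parabolic subgroups $\bM\bU$ and $\bM\bU^-$. Let $\bA$ be the identity component of $Z(\bM)^\theta$, and let $\n$ be the space of $\bA$-fixed vectors in $\Lie(\bU\cap F(\bU^-))$.

\begin{definition}
For $h\in\bM^\theta$, put
$$\varepsilon_M^G(h)=\det(\Ad(h)\,|\,\n),\qquad \eta_M^G(h)=(-1)^{\dim\n}\,\varepsilon_M^G(h).$$
\end{definition}

A root $\beta$ of a $\theta$-stable maximal torus is \emph{real} if $\theta\beta=-\beta$. If the torus is also $F$-stable, an $F$-orbit of roots is \emph{symmetric} if it is stable under $\beta\mapsto-\beta$.

\begin{lemma}\label{signlemma}
The character $\varepsilon_M^G$ takes values in $\{\pm1\}$ and is trivial on $(\bM^\theta)^\circ$. Let $h\in M^\theta$ and $s=h_s$, and let $\bT$ be a maximal torus of $\bM(s)$ stable under $F$ and $\theta$. Then $\eta_M^G(h)=(-1)^k$, where $k$ is the number of symmetric orbits of real roots of $\bG(s)$ that are not roots of $\bM$.
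\end{lemma}

\begin{proof}
For any $h\in\bM^\theta$, take a $\theta$-stable maximal torus $\bT$ of $\bM(h_s)$. It contains $s=h_s$. If $\beta$ occurs in $\n$, then $\beta$ and $-\theta\beta$ agree on $Z(\bM)^\circ$, so $-\theta\beta$ also occurs in $\n$. These two roots take inverse values at $s$. Hence non-real roots contribute nothing to $\det(\pm\Ad(h)\,|\,\n)$, and each real root has $\beta(s)=\pm1$. This proves the first assertion. It also shows that $\eta_M^G(h)=(-1)^{k'}$, where $k'$ counts the real roots of $\bU\cap F(\bU^-)$ with $\beta(s)=1$.

Now let $h$ and $\bT$ be rational. Label each root outside $\bM$ by $+$ or $-$ according as it lies in $\bU$ or $\bU^-$. A pair of distinct opposite orbits contributes to $k'$ the number of sign changes around one of them, which is even. A symmetric orbit contributes the number of sign changes along half of it, which is odd.
\end{proof}

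We regard $\varepsilon$ and $\eta$ as integer-valued. The next statement follows at once from the description by roots.

\begin{corollary}\label{signcor}
On $M^\theta$, the functions $\eta_M^G$ and $\varepsilon_M^G$ do not depend on $\bU$. Moreover:
\begin{itemize}
\item[(a)] $\eta_M^G(h)=\eta_{M(s)}^{G(s)}(1)$, where $s=h_s$.
\item[(b)] $\eta_{M'}^G=\eta_M^G\,\eta_{M'}^M$ on $M'^\theta$, if $\bM'\subset\bM$ is another Levi subgroup stable under $F$ and $\theta$.
\item[(c)] $\eta_M^G(1)$ is unchanged when $F$ is replaced by $F^r$, for every prime $r$ larger than the number of roots of $\bG$.
\end{itemize}
\end{corollary}

When $\bM$ is a torus, $\eta$ is the product of signs that appears in \cite{LSym}.

\subsection{The defects $\Delta_s$}

Fix $(\bG,F,\theta)$ and an $F$-stable Levi subgroup $\bL$. For $g\in G$, put
$$\bM_g={}^g\bL\cap\theta({}^g\bL).$$
Let $\cS(\bL)$ be the set of $g\in G$ for which $\bM_g$ contains a maximal torus of $\bG$. For such $g$, the group $\bM_g$ is a Levi subgroup stable under $F$ and $\theta$.

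\begin{definition}
For a semisimple $s\in G^\theta$ and a class function $\lambda$ on $L$, put
\begin{align*}
I_s(\lambda)&=\sum_{h\in G^\theta,\ h_s=s}R_L^G\lambda(h),\\
J_s(\lambda)&=\frac1{|L|}\sum_{g\in\cS(\bL)}\ \sum_{h\in M_g^\theta,\ h_s=s}\eta^G_{M_g}(h)\ \sR^{{}^gL}_{M_g}({}^g\lambda)(h),
\end{align*}
and $\Delta_s(\lambda)=I_s(\lambda)-J_s(\lambda)$.
\end{definition}

We will prove that $\Delta_s$ always vanishes. This is clear when $\bL=\bG$. By Fact \ref{charfor}, $\Delta_1(\lambda)$ depends only on the values of $\lambda$ at unipotent elements, and $\Delta_z(\lambda)=\Delta_1(\lambda(z\,\cdot))$ when $z$ is central in $\bG$.

\begin{lemma}\label{descent}
If $\Delta_1$ vanishes for all $F$-stable Levi subgroups of $(\bG(s),\theta)$, then $\Delta_s$ vanishes for $(\bG,\theta,\bL)$.
\end{lemma}

\begin{proof}
The elements with semisimple part $s$ are the $su$ with $u\in G(s)$ unipotent. Expand $I_s(\lambda)$ by Fact \ref{charfor}, and apply the hypothesis to each $({}^g\bL)(s)$. This gives a sum over pairs $(g,k)\in G\times G(s)$ with weight $|L|^{-1}|G(s)|^{-1}$. The summand depends only on $kg$. Therefore
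$$I_s(\lambda)=\frac1{|L|}\sum_g\eta^{G(s)}_{M_g(s)}(1)\sum_u\sR^{({}^gL)(s)}_{M_g(s)}\big({}^g\lambda(s\,\cdot)\big)(u).$$
Here $g$ runs over the elements such that $s\in{}^g\bL$ and $\bM_g\cap\bG(s)$ contains a maximal torus, and $u$ runs over the unipotent elements of $M_g(s)^\theta$. As $\theta(s)=s$, the condition on $g$ says that $g\in\cS(\bL)$ and $s\in\bM_g$. By Fact \ref{charfor} and Corollary \ref{signcor}(a), the sum is $J_s(\lambda)$.
\end{proof}

\subsection{Transitivity}

We now compose period formulas along a tower, in the manner of \cite{Ha}.

\begin{lemma}\label{trans}
Let $\bL'\subset\bL$ be $F$-stable Levi subgroups. Suppose that $\Delta_1$ vanishes for all groups of dimension at most $\dim\bL$. Then, for every class function $\lambda'$ on $L'$,
$$\Delta_1(R_{L'}^L\lambda')=\Delta_1(\lambda'),$$
where the left side refers to $\bL$ and the right side to $\bL'$.
\end{lemma}

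\begin{proof}
The identity holds for $I_1$ by the transitivity of $R$. For $J_1$, put
$$\bN_g={}^g\bL'\cap\theta({}^g\bL),\qquad \bM'_g={}^g\bL'\cap\theta({}^g\bL')=\bN_g\cap\theta(\bN_g).$$
Expand $\sR^{{}^gL}_{M_g}R^{{}^gL}_{{}^gL'}$ by Fact \ref{mackey}. We get a sum over $(g,l)\in G\times L$ whose summand depends only on $gl$, because $\bM_{gl}=\bM_g$. Thus
$$J_1(R_{L'}^L\lambda')=\sum_g\frac{|N_g|}{|M_g||L'|}\,\eta^G_{M_g}(1)\sum_uR^{M_g}_{N_g}\,\sR^{{}^gL'}_{N_g}({}^g\lambda')(u),$$
where $\bN_g$ contains a maximal torus and $u\in M_g^\theta$ is unipotent.

Apply the hypothesis to $\bN_g\subset\bM_g$. For $m\in M_g$ we have $\bM_{mg}=\bM_g$ and ${}^m\bN_g=\bN_{mg}$. So we obtain a sum over pairs $(g,m)$ such that $g'=mg$ lies in $\cS(\bL')$, with summand
$$\frac{\eta^G_{M_{g'}}(1)\,\eta^{M_{g'}}_{M'_{g'}}(1)}{|M_{g'}||L'|}\sum_u\sR^{{}^{g'}L'}_{M'_{g'}}({}^{g'}\lambda')(u).$$
Now $u$ runs over the unipotent elements of $(M'_{g'})^\theta$. Each $g'\in\cS(\bL')$ arises from $|M_{g'}|$ pairs. By Corollary \ref{signcor}(b), the total is $J_1(\lambda')$.
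\end{proof}

\subsection{Change of field}

The next lemma is not claimed as new. Congruences of this type were proved for tori by Geck \cite{Ge}, restriction of scalars is used in a similar way by Digne \cite{Di}, and Cotner \cite{Co} applies base change to the Mackey formula. We include the proof of the version we need. Write $Y^{(r)}_\bU$ for the variety defined by $F^r$.

\begin{lemma}\label{congr}
Let $r$ be a prime not dividing $p|G|$. For $(g,l)\in G\times L$,
$$\Lef((g,l),Y^{(r)}_\bU)\equiv\Lef((g,l),Y_\bU)\pmod r.$$
\end{lemma}

\begin{proof}
Give $\bG^{\Z/r}$ the Frobenius endomorphism $F'(x)_i=F(x_{i-1})$. Projection to the coordinate $x_0=x_r$ identifies its fixed points with $G_r$. The Levi subgroup $\bL^{\Z/r}$ is $F'$-stable. Let $Y'$ and $Y''$ be its varieties for the unipotent radicals $\bU^{\Z/r}$ and $\prod_{i=1}^rF^{i-r}(\bU)$. By Fact \ref{mackey}, they have the same Lefschetz numbers.

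The equations of $Y''$ say that $x_0\in Y^{(r)}_\bU$ and that $x_i\in F^i(x_0)F^{i-r}(\bU)$ for $0<i<r$. Thus $Y''\to Y_\bU^{(r)}$ is an equivariant map whose fibers are affine spaces, and it preserves Lefschetz numbers.

The cyclic shift $\sigma$ acts on $Y'$, commutes with $a=(g,l)$, and has fixed locus $Y_\bU$. Since $\sigma$ has order $r$, we have $\Lef(a,Y')\equiv\Lef(\sigma a,Y')\pmod r$. Since $r$ is prime to $p$ and to the order of $a$, \cite[Theorem 3.2]{DL} gives $\Lef(\sigma a,Y')=\Lef(a,Y_\bU)$.
\end{proof}

\begin{proposition}\label{basechange}
If $\Delta_1$ vanishes for $(\bG,F^r,\theta,\bL)$ for infinitely many primes $r$, then it vanishes for $(\bG,F,\theta,\bL)$.
\end{proposition}

\begin{proof}
Let $r$ be large, and work in $\Z_{(r)}$. Suppose that $F$ acts on a finite set with $F^r=1$. Then the sum of an $F$-invariant function is congruent modulo $r$ to its sum over the fixed points. In particular $|G_r|\equiv|G|$ and $|L_r|\equiv|L|$ are units.

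The function $\Lef(\,\cdot\,,Y^{(r)}_\bU)$ is $F$-invariant, because it does not depend on $\bU$. So Lemma \ref{congr} shows that, on $F$-invariant functions, Lusztig induction and restriction commute modulo $r$ with restriction from $F^r$-fixed points to $F$-fixed points.

Let $\lambda$ be an integer-valued class function on $L$. Two elements of $L$ that are conjugate in $L_r$ are conjugate in $L$, since their transporter has order prime to $r$ and so has an $F$-fixed point. Hence $\lambda$ extends to an $F$-invariant integer-valued class function $\lambda_r$ on $L_r$. Apply the preceding remarks and Corollary \ref{signcor}(c) to the sums defining $\Delta_1(\lambda_r)$. We get $\Delta_1(\lambda)\equiv\Delta_1(\lambda_r)=0\pmod r$. A rational number divisible by infinitely many primes is zero.
\end{proof}

\section{Periods of Lusztig-induced characters}

\subsection{Generalized Green functions}\label{sec:green}

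In \S\S\ref{sec:green}--\ref{sec:lead}, we make two assumptions.
\begin{itemize}
\item $\bG$ is semisimple and simply connected.
\item If some conjugate of $\bL$ is $\theta$-stable, then $\bL$ contains no simple factor of $\bG$.
\end{itemize}
Put $\bH=\bG^\theta$, $n=\dim\bH$ and $\bZ=Z(\bL)^\circ$. Fix opposite parabolic subgroups $\bP=\bL\bU$ and $\bL\bU^-$.

Let $(C,\cE)$ be an $F$-stable cuspidal pair of $\bL$ in the sense of \cite{L84}, with $C$ a unipotent class. Choose $\varphi:F^*\cE\cong\cE$ of finite order on the stalks at rational points. Let $\gamma$ be its trace function, extended by zero to $L$, and let $\gamma_r$ be the corresponding function on $L_r$. Put
$$e=\tfrac12(\dim\bL-\dim\bZ-\dim C).$$

The local system $\Ql\boxtimes\cE$ on $\bZ C$ gives local systems $\hat\cE$ and $\dot\cE$ on
\begin{align*}
\hat\bG&=\{(g,x\bL):x^{-1}gx\in\bZ C\},&
\dot\bG&=\{(g,x\bP):x^{-1}gx\in\bZ C\bU\}.
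\end{align*}
The open subset of $\hat\bG$ on which $\bG(g_s)=x\bL x^{-1}$ is a finite covering of a smooth locally closed subvariety of $\bG$, which we call the \emph{regular locus}. Push $\hat\cE$ forward along this covering. Let $K$ be the intersection cohomology extension of the result, normalized to lie in degree $0$ on the regular locus. Then $\varphi$ induces $\psi:F^*K\cong K$. Let $\pi:\dot\bG\to\bG$ be the projection.

We use the following results of Lusztig. The restrictions on $p$ in \cite{L85} and \cite{LGreen} were removed in \cite{L12}.

\begin{fact}[{\cite[2.8, 4.5]{L84}, \cite[\S\S7, 23]{L85}, \cite{L12}}]\label{cusp}\hfill
\begin{itemize}
\item[(a)] For $v\in C$, the group $C_\bL(v)^\circ$ is the product of $\bZ$ and a unipotent group of dimension $2e$.
\item[(b)] Let $\bN$ be the unipotent radical of a proper parabolic subgroup of $\bL$, and let $l$ lie in that parabolic subgroup. Then $H_c^*(C\cap l\bN,\cE)=0$.
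\item[(c)] There is an isomorphism $K\cong R\pi_!\dot\cE$ which, over the regular locus, is induced by the natural map $\hat\bG\to\dot\bG$.
\end{itemize}
\end{fact}

Call a class function on $L$ \emph{cuspidal} if it is killed by $\sR^L_{L'}$ for every proper $F$-stable Levi subgroup $\bL'$ of $\bL$.

\begin{fact}[{\cite[1.14]{LGreen}, \cite[\S\S9, 24]{L85}, \cite{L12}}]\label{compare}
Suppose that $q$ exceeds a bound depending only on the root system of $\bG$.
\begin{itemize}
\item[(a)] For unipotent $u\in G$, we have $R_L^G\gamma(u)=\sum_i(-1)^i\tr(\psi\,|\,\cH^i_uK)$.
\item[(b)] As $(C,\cE)$ varies, the functions $\gamma$ form an orthogonal basis of the cuspidal class functions on $L$ with unipotent support. They satisfy $\|\gamma\|^2=q^{-2e}|Z|^{-1}$.
\end{itemize}
\end{fact}

For a point $y=x\bL$ of $\bG/\bL$, we write $\bL_y$, $\bZ_y$, $\bP_y$, $\bU_y$ and $C_y$ for the conjugates by $x$. We identify $\bP_y$ with the point $x\bP$. We call $y$ \emph{split} if $\theta$ inverts every element of $\bZ_y$. In that case $\theta(\bP_y)$ is opposite to $\bP_y$.

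\subsection{Centralizers in $\bH$}

\begin{lemma}\label{size}
If $\theta(\bL_y)=\bL_y$ and $v\in\bH\cap C_y$, then
$$\dim C_{\bH\cap\bL_y}(v)\ge e+\dim\bZ_y^\theta.$$
\end{lemma}

\begin{proof}
We must show that, in the derived group of $\bL_y$, the $\theta$-fixed part of the centralizer of $v$ has at least half the dimension of the centralizer. This is clear for two simple factors exchanged by $\theta$. So consider a $\theta$-stable simple factor $\bL_1$, and let $v$ now denote the component in $\bL_1$. By Fact \ref{cusp}(a), $v$ is distinguished.

Suppose that $v$ is regular. The unique Borel subgroup containing $v$ is $\theta$-stable, and it contains a $\theta$-stable maximal torus $\bT$. Since $\theta$ permutes the simple roots,
$$\dim C_{\bL_1^\theta}(v)\ge\dim\bT^\theta\ge\tfrac12\dim\bT=\tfrac12\dim C_{\bL_1}(v).$$
This covers type $A$, where distinguished elements are regular. It also covers the exceptional types. Indeed, $\bL_1$ is not a simple factor of $\bG$ and $p$ is odd. By the classification in \cite[\S15]{L84}, the only exceptional possibility is $E_6$ with $p=3$, and the two cuspidal pairs there are supported on the regular class.

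In types $B$, $C$ and $D$, the involution is conjugation by an isometry $g$ of the natural module with $g^2=\pm1$. (In type $D_4$, first apply a graph automorphism if necessary.) The Jordan blocks of $v$ have distinct sizes $a_1>\dots>a_m$, all even in type $C$ and all odd otherwise. If $g^2=-1$, the two eigenspaces of $g$ would be dual $v$-modules and the sizes would repeat. So $g^2=1$, and we may arrange that $g$ acts on the $i$th block by a sign $\epsilon_i$.

The centralizer of $v$ has dimension $\sum_{i<j}\min(a_i,a_j)+\sum_i\lfloor a_i/2\rfloor$. Apply the same formula to the two eigenspaces of $g$. This gives
$$2\dim C_{\bL_1^\theta}(v)-\dim C_{\bL_1}(v)=\frac12\Big(\sum_{k\ge1}\Big(\sum_{a_i\ge k}\epsilon_i\Big)^2-\#\{i:a_i\text{ odd}\}\Big).$$
This is nonnegative in type $C$. In types $B$ and $D$, the inner sum is odd for $a_1-a_2+a_3-\cdots$ values of $k$, and this number is at least $m$.
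\end{proof}

\subsection{Estimating $\Delta_1(\gamma_r)$}\label{sec:lead}

\begin{proposition}\label{estimate}
For the Frobenius endomorphism $F^r$, we have
$$\Delta_1(\gamma_r)=O\big(q^{r(n-e-1/2)}\big)\qquad\text{as }r\to\infty.$$
\end{proposition}

The proof is given in \S\ref{sec:compare}, after four lemmas. Let $C_0$ be the conjugacy class of $\bG$ containing $C$.

\subsubsection{The fibers over $C_0$}

For $u\in C_0$, put $X_u=\pi^{-1}(u)$ and $Y_u=\{y\in\bG/\bL:u\in C_y\}$. Put $d=\dim X_u$.

\begin{lemma}\label{fibers}
Let $u\in C_0$ and $\bJ=C_\bG(u)^\circ$.
\begin{itemize}
\item[(a)] The map $Y_u\to X_u$ is surjective and induces a bijection on connected components. The local systems $\hat\cE$ and $\dot\cE$ are constant on these components.
\item[(b)] Each component of $X_u$ is, up to a universal homeomorphism, of the form $\bJ/(\bJ\cap\bP_y)$. It has dimension $d$ and is fibered in affine spaces over the flag variety of $\bJ$.
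\item[(c)] For $y\in Y_u$, the group $\bZ_y$ is a maximal torus of $\bJ$. For any maximal torus $\bZ'$ of $\bJ$, the finite set $Y_u(\bZ')=\{y\in Y_u:\bZ_y=\bZ'\}$ meets every component of $Y_u$. It maps bijectively onto the set of $\bZ'$-fixed points of $X_u$.
\end{itemize}
Moreover, $K$ vanishes on $\overline{C_0}\smallsetminus C_0$.
\end{lemma}

\begin{proof}
Choose a cocharacter $\nu$ of $\bZ$ that defines $\bP$. For $v\in C$, conjugation by $\nu$ contracts $v\bU$ to $v$. So every class meeting $C\bU$ has $C_0$ in its closure. This proves the last assertion.

Let $v'\in v\bU\cap C_0$. The conjugates of $v$ by $\bU\bL\bU^-$ form a $\nu$-stable open neighborhood of $v$ in $C_0$, which must contain $v'$. Hence some $\bU$-conjugate of $v'$ lies in $v\bU\cap\bL\bU^-=\{v\}$. It follows that $Y_u\to X_u$ is onto and that $C_\bG(u)$ is transitive on both. The stabilizers are $C_{\bL_y}(u)$ and $C_{\bL_y}(u)\ltimes C_{\bU_y}(u)$. The group $C_{\bU_y}(u)$ is connected, since it is contracted by a cocharacter. This gives the bijection on components.

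The groups $\bJ\cap\bL_y=C_\bJ(\bZ_y)$ and $\bJ\cap\bP_y$ are connected, so equivariant local systems on the components are constant. By Fact \ref{cusp}(a), $\bZ_y$ is a maximal torus of $\bJ$. So $\bJ\cap\bP_y$ maps onto a Borel subgroup of the reductive quotient of $\bJ$, which gives (b).

The rest of (c) follows from the conjugacy of maximal tori in $\bJ$ and in $\bJ\cap\bP_y$, since $y$ is determined by the pair $(\bP_y,\bZ_y)$.
\end{proof}

\subsubsection{A parity relation}

For a nonzero character $\alpha$ of $\bZ$, let $n_\alpha$ be its multiplicity in $\Lie\bG$. Let $c_\alpha$ be its multiplicity in $\Lie C_\bG(v)$, for $v\in C$.

\begin{lemma}\label{parity}
Suppose that $\bH\cap C_y$ is nonempty for some split $y$. Then $c_\alpha=c_{-\alpha}$. For each open ray $\mathscr R$ in $X^*(\bZ)\otimes\mathbb Q$, the sum $\sum_{\alpha\in\mathscr R}(n_\alpha-c_\alpha)$ is even.
\end{lemma}

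\begin{proof}
Take $u\in\bH\cap C_y$ and identify $\bZ$ with $\bZ_y$. Then $\theta$ exchanges the weight spaces of $\alpha$ and $-\alpha$, both in $\Lie\bG$ and in $\Lie C_\bG(u)$. This gives the first claim.

Let $\bM\supset\bL_y$ be the Levi subgroup whose nonzero weights are those in $\pm\mathscr R$. It is $\theta$-stable. Taking fixed points in Lie algebras gives
\begin{align*}
\dim\bM^\theta&=\dim\bL_y^\theta+\sum_{\alpha\in\mathscr R}n_\alpha,&
\dim C_{\bM^\theta}(u)&=\dim C_{\bL_y^\theta}(u)+\sum_{\alpha\in\mathscr R}c_\alpha.
\end{align*}
So the sum in question is the difference of the dimensions of the classes of $u$ in $\bM^\theta$ and in $\bL_y^\theta$. Unipotent classes of connected reductive groups have even dimension.
\end{proof}

\subsubsection{Frobenius on the top stalk}

Let $u\in C_0^F$, and let $Y$ be an $F$-stable component of $Y_u$. By Lang's theorem, $Y$ has rational points $x\bL$, with $x\in G$. Since $\hat\cE$ is constant on $Y$, the value $\gamma(x^{-1}ux)$ is the same at all of them. Call it $\gamma(Y)$.

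Since $\bP$ need not be $F$-stable, the action of $\psi$ cannot be read off from Fact \ref{cusp}(c). The next lemma determines it in top degree. Closely related signs were studied by Bonnaf\'e \cite{Bo2}.

\begin{lemma}\label{stalk}
Under the hypothesis of Lemma \ref{parity}, for every $u\in C_0^F$,
$$\tr(\psi\,|\,\cH^{2d}_uK)=(-1)^{\dim(\bU\cap F(\bU^-))}\,q^d\sum_Y\gamma(Y),$$
where $Y$ runs over the $F$-stable components of $Y_u$.
\end{lemma}

\begin{proof}
Choose an $F$-stable maximal torus $\bZ'$ of $C_\bG(u)^\circ$. We ignore Tate twists. Let $S=H^*_{\bZ'}({\rm pt})$ be the symmetric algebra on $X^*(\bZ')\otimes\Ql$. Since $K$ is a shift of an equivariant perverse sheaf, $\psi$ acts on the equivariant stalk cohomology
$$V=H^*_{\bZ'}(K_u)=H^*_{\bZ',c}(X_u,\dot\cE).$$
By Lemma \ref{fibers}, $H_c^*(X_u,\dot\cE)$ lies in even degrees, so $V$ is free over $S$. By the localization theorem, restriction to the fixed points is an injection
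$${\rm res}:V\longrightarrow\bigoplus_{y\in Y_u(\bZ')}S\otimes\hat\cE_{(u,y)}.$$
The target has an endomorphism $\Phi$, which maps the summand for $F(y)$ to the summand for $y$ by $F^*\otimes\varphi$.

We claim that ${\rm res}\circ\psi=\Phi\circ{\rm res}$. Each $y\in Y_u(\bZ')$ gives a $\bZ'$-fixed section $zu\mapsto(zu,\bP_y)$ of $\pi$ over $\bZ'u$, along which $\dot\cE$ is constant. So res is the stalk at $u$ of a map of sheaves on $\bZ'u$. Its source is the equivariant cohomology sheaf of $K$, and its target is constant. The regular locus meets $\bZ'u$ in a dense open set. There the map commutes with Frobenius, by the definition of $\psi$ and Fact \ref{cusp}(c). Two maps into a constant sheaf that agree on a dense open set are equal. This proves the claim.

Let $i_y:\hat\cE_{(u,y)}\to V^{2d}$ be the Gysin map of the fixed point $\bP_y$. Then ${\rm res}(i_y(a))$ equals $E_y\otimes a$ in the summand for $y$, and is zero in the other summands. Here $E_y$ is the product of the tangent weights at $\bP_y$. By Lemma \ref{fibers}(b), it is the transport to $\bZ_y$ of
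$$E=\prod_{\alpha\text{ a weight of }\bU^-}\alpha^{c_\alpha}.$$
Since $C$ is $F$-stable, $F^*E$ is $q^d$ times the same product taken over the weights of $F^{-1}(\bU^-)$. As $c_\alpha=c_{-\alpha}$, we get $F^*E=(-1)^cq^dE$, where $c$ is the sum of the $c_\alpha$ over the weights of $\bU\cap F^{-1}(\bU^-)$. With each weight, this set contains all the weights on the same ray. So Lemma \ref{parity} gives
$$c\equiv\dim(\bU\cap F^{-1}(\bU^-))=\dim(\bU\cap F(\bU^-))\pmod 2.$$

The claim and the injectivity of res now give
$$\psi\circ i_{F(y)}=(-1)^cq^d\;i_y\circ\varphi.$$
Pass to ordinary cohomology. By Lemma \ref{fibers}, the Gysin maps identify $H^0(Y_u,\hat\cE)$ with $H_c^{2d}(X_u,\dot\cE)=\cH_u^{2d}K$. Under this identification, $\psi$ is $(-1)^cq^d$ times the Frobenius of $H^0(Y_u,\hat\cE)$. The trace of the latter is $\sum_Y\gamma(Y)$.
\end{proof}

\subsubsection{Orbits of $\bH$ on $\bG/\bP$}

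Let $\bH_{\rm uni}$ be the unipotent variety of $\bH$, and put $W=\pi^{-1}(\bH_{\rm uni})$. Thus
$$H_c^*(\bH_{\rm uni},K)=H_c^*(W,\dot\cE).$$
If $y$ is split, then $\Lie\bH+\Lie\bP_y=\Lie\bG$. So the points $\bP_y$ with $y$ split form an open subset of $\bG/\bP$, which may be empty. Let $W_0$ be its inverse image in $W$.

\begin{lemma}\label{orbits}
We have $\dim W_0\le n-e$, and $H_c^i(W\smallsetminus W_0,\dot\cE)=0$ for $i>2(n-e-1)$.
\end{lemma}

\begin{proof}
Stratify $W$ by the finitely many $\bH$-orbits on $\bG/\bP$. Represent an orbit by $\bP_y$, where $\bL_y$ contains a $\theta$-stable maximal torus. The fiber of the stratum over $\bP_y$ is $\bH\cap C_y\bU_y$. Put
$$\bM=\bL_y\cap\theta(\bL_y),\qquad \bN=\bL_y\cap\theta(\bU_y),\qquad \bU'=\bU_y\cap\theta(\bU_y).$$
Then $(\bP_y\cap\theta(\bP_y))/\bU'=\bM\ltimes(\bN\times\theta(\bN))$. Taking fixed points, we see that the projection $\bH\cap\bP_y\to\bL_y$ has image $\bM^\theta\bN$. Its kernel is the connected unipotent group $\bU'^\theta$.

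Suppose that $\theta(\bL_y)\ne\bL_y$. Then $\bM\bN$ is a proper parabolic subgroup of $\bL_y$. Up to a shift, the cohomology of the fiber is that of $C_y\cap\bM^\theta\bN$. Projecting to $\bM^\theta$ and using Fact \ref{cusp}(b), we see that it vanishes. So the stratum has no cohomology.

Suppose that $\theta(\bL_y)=\bL_y$. Then the stratum has dimension
$$n-\dim\bL_y^\theta+\dim(\bL_y^\theta\cap C_y).$$
The group $\bL_y^\theta$ has finitely many unipotent classes. By Lemma \ref{size}, this dimension is therefore at most $n-e-\dim\bZ_y^\theta$. Finally, $\bZ_y^\theta$ is finite only when $y$ is split.
\end{proof}

\subsubsection{Comparing the two sides}\label{sec:compare}

\begin{proof}[Proof of Proposition \ref{estimate}]
Put $t=2(n-e)$ and $\cO=\pi(W_0)$. If $y$ is split, then $\bH\cap\bP_y\subset\bL_y$. So $\cO$ is the set of $u\in\bH\cap C_0$ for which $Y_u$ contains a split point. In particular, $\cO$ is $F$-stable.

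The $\bH$-orbits in $\bH\cap C_0$ are open and closed. Indeed, for $u\in\bH\cap C_0$, the Lie algebra of $\bH$ maps onto the $\theta$-fixed tangent vectors of $\bG/C_\bG(u)$ at the base point. Hence $\cO$ is closed in $\bH\cap C_0$.

Let $u\in\cO$, and let $Y$ be a component of $Y_u$. By Lemma \ref{fibers}(c), the set $Y^{\rm sp}$ of split points of $Y$ is nonempty. A split $y$ is determined by $\bP_y$, since $\bL_y=\bP_y\cap\theta(\bP_y)$. So $Y^{\rm sp}$ maps bijectively onto the intersection of $W_0$ with the corresponding component of $X_u$. This has three consequences.
\begin{itemize}
\item $W_0\cap X_u$ is dense in $X_u$.
\item $\dim\cO\le n-e-d$.
\item $Y^{\rm sp}$ has dimension $d$, and has exactly one irreducible component of that dimension.
\end{itemize}

\emph{The sum $I_1$.} Consider the maps
$$H_c^t(W_0,\dot\cE)\longrightarrow H_c^t(\bH_{\rm uni},K)\longrightarrow H_c^{t-2d}(\cO,\cH^{2d}K).$$
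The second is restriction to $\cO$ followed by truncation. It is defined because $K$ vanishes on $\overline{C_0}\smallsetminus C_0$, and it commutes with $\psi$. The first map is surjective, by Lemma \ref{orbits}. The composite is bijective, by the first two consequences above and the Leray spectral sequence of $W_0\to\cO$. Hence the second map is bijective.

The groups $H_c^i(\bH_{\rm uni},K)$ and $H_c^{i-2d}(\cO,\cH^{2d}K)$ vanish for $i>t$. On both, the eigenvalues of Frobenius have absolute value at most $q^{i/2}$. To see this, pass to a power of $F$ that stabilizes $\bP$ and apply Deligne's bound to $\dot\cE$, which has weight $0$. Fact \ref{compare}(a) and the trace formula now give
\begin{equation}\label{Ilead}
I_1(\gamma_r)=\sum_{u\in\cO^{F^r}}\tr(\psi^r\,|\,\cH_u^{2d}K)+O\big(q^{r(n-e-1/2)}\big).
\end{equation}

\emph{The sum $J_1$.} For large $r$, the function $\gamma_r$ is cuspidal. So only the $\theta$-stable conjugates of $\bL$ contribute to $J_1(\gamma_r)$. Thus $J_1(\gamma_r)$ is a sum of bounded terms over the $F^r$-fixed points of the variety
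$$\{(u,y):\theta(\bL_y)=\bL_y,\ u\in\bH\cap C_y\}.$$
The group $\bH$ has finitely many orbits on this variety. By Lemma \ref{size}, the orbits with $y$ not split have dimension at most $n-e-1$, so they contribute $O(q^{r(n-e-1)})$. If $\cO$ is empty, we are done.

Otherwise, Lemma \ref{stalk} applies. For split $y$, the torus $\bA$ of \S\ref{sec:signs} is trivial, so $\eta(1)=(-1)^{\dim(\bU\cap F^r(\bU^-))}$. The split terms lying over a point $u\in\cO^{F^r}$ therefore add up to
$$(-1)^{\dim(\bU\cap F^r(\bU^-))}\sum_Y\gamma_r(Y)\,\big|(Y^{\rm sp})^{F^r}\big|,$$
where $Y$ runs over the $F^r$-stable components of $Y_u$.

By the third consequence above, $|(Y^{\rm sp})^{F^r}|=q^{rd}+O(q^{r(d-1/2)})$. This estimate is uniform in $u$, because the varieties $Y^{\rm sp}$ fall into finitely many isomorphism classes over $\overline\F_q$. By Lemma \ref{stalk} for $F^r$, the displayed sum equals
$$\tr(\psi^r\,|\,\cH_u^{2d}K)+O\big(q^{r(d-1/2)}\big).$$
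Sum over the $O(q^{r(n-e-d)})$ points $u$, and compare with (\ref{Ilead}).
\end{proof}

\subsection{The main theorem}

We now drop the assumptions of \S\ref{sec:green}.

\begin{theorem}\label{main}
Let $\bG$ be a connected reductive group over $\F_q$, with $q$ odd. Let $\theta$ be an involution, $\bL$ an $F$-stable Levi subgroup, and $\lambda$ a class function on $L$.
\begin{itemize}
\item[(a)] $\Delta_s(\lambda)=0$ for every semisimple $s\in G^\theta$.
\item[(b)] Let $\bH$ be an $F$-stable group with $(\bG^\theta)^\circ\subset\bH\subset\bG^\theta$, and let $\chi$ be a linear character of $H$ of order prime to $p$. Then
$$\langle R_L^G\lambda,\chi\rangle_H=\sum_{g\in H\bs\cS(\bL)/L}\big\langle\,\sR^{{}^gL}_{M_g}({}^g\lambda),\ \chi\,\eta^G_{M_g}\big\rangle_{H\cap M_g}.$$
\item[(c)] Formula (\ref{intro}) holds.
\end{itemize}
\end{theorem}

\begin{proof}
We first explain how (a) implies the rest. Extend $\chi$ by zero to $G^\theta$. Then $\chi(h)=\chi(h_s)$ for all $h$. Since $H\cap{}^gL=H\cap M_g$, the double coset $HgL$ has $|H||L|/|H\cap M_g|$ elements. Hence the difference of the two sides of (b) is
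\begin{equation}\label{diff}
\frac1{|H|}\sum_s\overline{\chi(s)}\,\Delta_s(\lambda).
\end{equation}
For (c), take $\bH=\bG^\theta$ and $\chi=1$, and send $HgL$ to the $L$-orbit $\zeta$ of $g^{-1}\cdot\theta$. The group $G_\theta/G^\theta$ is abelian, since $x\mapsto x\theta(x)^{-1}$ embeds it in the center of $\bG$. So the fiber over $\zeta$ has ${\rm m}_L^G(\zeta)$ elements, as in \cite[\S2.3]{Ha}.

By Lemma \ref{descent}, it remains to prove that $\Delta_1$ always vanishes. Suppose not. Among the counterexamples over all fields of odd order, choose one with $\dim\bG$ minimal, and then with $\dim\bL$ minimal. Then $\bL\ne\bG$.

\emph{Step 1: reduction to the setting of \S\ref{sec:green}.}
Pull back to the simply connected cover of the derived group. This does not change the $\theta$-fixed unipotent elements, the set $G/L$, or the signs $\eta(1)$. So it does not change $\Delta_1(\lambda)$, and we may assume that $\bG$ is semisimple and simply connected.

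Both $I_1$ and $J_1$ are multiplicative on direct products. By minimality, $F$ and $\theta$ together permute the simple factors of $\bG$ transitively. The set of simple factors contained in $\bL$ is $F$-stable. It is also $\theta$-stable if some conjugate of $\bL$ is $\theta$-stable, and in that case it must be empty. So the assumptions of \S\ref{sec:green} hold, and we use the notation of that section.

\emph{Step 2: the defect as a virtual character.}
Let $r$ be a large prime, and work with $F^r$. Define class functions $D$ and $D_1$ on $L_r$ by
$$\langle\lambda,D\rangle=\frac1{|H_r|}\sum_s\Delta_s(\lambda),\qquad\langle\lambda,D_1\rangle=\frac1{|H_r|}\Delta_1(\lambda).$$
By (\ref{diff}), $\langle\lambda,D\rangle$ is the difference of the two sides of (b) for $\chi=1$. This is an integer when $\lambda$ is a character. So $D$ is a virtual character.

The function $D_1$ has unipotent support. By Lemma \ref{descent} and the minimality of $\dim\bG$, we have $\Delta_s=0$ unless $s$ lies in $\Gamma=Z(\bG)\cap H_r$. Hence
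\begin{equation}\label{DD}
D(l)=\sum_{z\in\Gamma}D_1(z^{-1}l),\qquad \|D\|^2=|\Gamma|\,\|D_1\|^2.
\end{equation}

\emph{Step 3: an upper bound.}
By Lemma \ref{trans} and minimality, $D_1$ is cuspidal. Since $r$ is a large prime, every $F^r$-stable cuspidal pair of $\bL$ is $F$-stable. Expand $D_1$ in the basis of Fact \ref{compare}(b), and apply Proposition \ref{estimate} to each pair. Since $|H_r|\sim q^{rn}$, we find
$$\|D_1\|^2=\sum_{(C,\cE)}\frac{|\Delta_1(\gamma_r)|^2}{|H_r|^2}\,q^{2re}\,|Z_r|=O\big(q^{-r}|Z_r|\big).$$

\emph{Step 4: a lower bound.}
Suppose that $D_1(v)\ne0$ for some unipotent $v$. Write $D=\sum_\omega D_\omega$, according to the characters $\omega$ of the central subgroup $Z_r$ of $L_r$. The $D_\omega$ are mutually orthogonal virtual characters. If $\omega$ is trivial on $Z_r\cap\Gamma$, then (\ref{DD}) gives
$$D_\omega(v)=\frac1{|Z_r|}\sum_{z\in Z_r}\omega(z)^{-1}D(zv)=\frac{|Z_r\cap\Gamma|}{|Z_r|}\,D_1(v)\ne0.$$
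Thus $\|D\|^2\ge|Z_r|/|Z(\bG)|$. For large $r$, this contradicts Step 3 and (\ref{DD}).

So $\Delta_1$ vanishes for $F^r$ for all large primes $r$. By Proposition \ref{basechange}, it vanishes for $F$. This contradiction completes the proof.
\end{proof}

\subsection{Irreducible multiplicities}

Let $\rho$ be an irreducible character of $G$ in the rational Lusztig series of a semisimple element $s$ of the dual group $\bG^*$. Let $\bL^*$ be the smallest Levi subgroup containing $C_{\bG^*}(s)$, so that $s$ is quasi-isolated in $\bL^*$. Let $\bL\subset\bG$ be dual to $\bL^*$. By a theorem of Lusztig (see \cite[\S11]{Bo3}), there is a unique irreducible character $\rho_L$ in the series of $s$ for $L$ such that
$$\rho=\sigma\cdot R_L^G\rho_L,\qquad \sigma=(-1)^{\dim(\bU\cap F(\bU^-))}.$$

\begin{theorem}\label{jordan}
For $\bH$ as in Theorem \ref{main}(b),
$$\dim\Hom_H(\rho,1)=\sum_g\dim\Hom_{H\cap{}^gL}\big({}^g\rho_L,\ \varepsilon^G_{{}^gL}\big),$$
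where $g$ runs over the double cosets in $H\bs G/L$ with $\theta({}^g\bL)={}^g\bL$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main}(b) to $\rho_L$, with $\chi=1$. Consider a nonzero term. After replacing $\bL$ by a conjugate, we may assume that it is the term for $g=1$. Put $\bM=\bL\cap\theta(\bL)$. It suffices to show that $\bM=\bL$ and $\eta_L^G(1)=\sigma$.

By Lemma \ref{signlemma}, $\eta$ is constant on $\bJ=(\bM^\theta)^\circ$. So some irreducible constituent $\rho_M$ of $\sR^L_M\rho_L$ occurs in the permutation character $\phi$ of $M$ on $M/J$. The part of $\phi$ in the geometric Lusztig series of $\rho_M$ has positive degree. The regular character is uniform \cite[7.5]{DL}, so $\langle R_T^M\mu,\phi\rangle\ne0$ for some pair $(\bT,\mu)$ belonging to that series.

Apply Theorem \ref{main}(b) to $\bT\subset\bM$ and the subgroup $\bJ$. After conjugating by $M$, we may assume that $\theta(\bT)=\bT$ and that $\mu$ is trivial on the rational points of $(\bT^\theta)^\circ$. In particular, $\mu\circ\theta=\mu^{-1}$.

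Let $t\in\bT^*$ correspond to $\mu$. Lusztig restriction respects geometric series, so $t$ is $\bL^*$-conjugate to $s$. Let $\Omega$ be the stabilizer of $t$ in the Weyl group of $(\bG,\bT)$. The minimality of $\bL^*$ means that $\bL$ is the centralizer of $(\bT^\Omega)^\circ$. Since $\theta$ sends $t$ to $t^{-1}$, it normalizes $\Omega$. Hence $\theta(\bL)=\bL$.

If $\theta$ fixes a root $\beta$, then the coroot $\beta^\vee$ has image in $(\bT^\theta)^\circ$. So $\beta^\vee(t)=1$, and $\beta$ is a root of $\bL$.

The count in Lemma \ref{signlemma} shows that $\sigma=(-1)^k$, where $k$ is the number of all symmetric orbits of roots outside $\bL$. The involution $\theta$ permutes these orbits. If it preserves one of them, it acts on that orbit by $1$ or $-1$, because it commutes with $F$. The first possibility has just been excluded. So the orbits of non-real roots are exchanged in pairs, and Lemma \ref{signlemma} gives $\sigma=\eta_L^G(1)$.
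\end{proof}

When $\bL$ is a torus, this is the formula for characters in general position in \cite[\S10]{LSym}. The last part of our proof follows the argument given there and in \cite{Ha}.

\end{document}
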